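\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{subsection}
\DeclareMathOperator{\coz}{coz}
\newcommand{\W}{\mathbf{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}

\begin{document}
\title[Pointwise completeness]{A Short Proof of the Pointwise Completeness Theorems\\
for Unital Archimedean $\ell$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
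\keywords{archimedean $\ell$-group, pointwise supremum, Madden frame,
boolean frame, $P$-frame}
\subjclass[2020]{06D22, 06F20}

\begin{abstract}
Ball, Hager, and Walters-Wayland introduced pointwise suprema in archimedean
$\ell$-groups with weak unit, and characterized conditional and unconditional
pointwise completeness ($\sigma$-completeness) by means of boolean frames
($P$-frames). We give a short proof of both characterizations. It rests on one
observation: if $G$ contains arbitrarily small positive constants, then every
nonnegative lower semicontinuous function on its Madden frame is a pointwise
supremum of bounded elements of $G$. We use neither the Banaschewski--Hong
Theorem, nor maximal essential extensions, nor truncate sequences.

The conditional theorem is proved as originally stated. The unconditional
theorem, as worded in the arXiv version of their paper, needs three
corrections. We prove it in corrected form and show by example that each
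correction is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Tychonoff space, the pointwise suprema of families of nonnegative
continuous functions are exactly the nonnegative lower semicontinuous
functions. To ask that bounded families have continuous pointwise suprema is
therefore to ask that bounded semicontinuous functions be continuous, and so
that open sets be closed. The purpose of this note is to show that the same
reasoning works without points, for subgroups of $\R L$, and for unbounded
families. It yields the two main theorems of Ball, Hager, and Walters-Wayland
\cite{BHW}.

Let $G$ be an archimedean $\ell$-group with weak unit, let $L$ be its Madden
frame, and suppose that $G$ contains arbitrarily small positive constants. The
first theorem \cite[6.2.1]{BHW} says that the bounded part $G^*$ is
conditionally pointwise complete ($\sigma$-complete) iff $L$ is boolean (a
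$P$-frame) and $G^*=\R^*L$. The second \cite[7.3.2]{BHW} concerns cuts, the
subsets of $G$ which acquire a supremum in some extension. It says that every
(countable) cut has a pointwise join in $G$ iff $L$ is boolean (a $P$-frame)
and $G=\R L$. These are Theorems \ref{Thm:cond} and \ref{Thm:uncond} below.

In \cite{BHW} the first theorem is derived from a strengthened form of the
pointfree Nakano--Stone Theorem of Banaschewski and Hong \cite{BH03}. The
second requires in addition maximal essential extensions, a theorem of Ball on
cuts, and an analysis of truncates. Pointwise suprema are developed further in
\cite{Ball18}, \cite{Ball21}, and \cite{BH24}, but we know of no other proof of
the two theorems. Here they follow from two lemmas, which say which maps
$\bR\to L$ arise from subsets of $G$ and which of those arise from elements of
$\R L$, together with a direct test for cuts.

Several ingredients come from \cite{BHW}. The functions $ng\wedge q$ of Lemma
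\ref{Lem:A} occur in \cite[6.1.6]{BHW}, where they are used to obtain an
ordinary join. The gain comes from computing their \emph{pointwise} join, and
from doing so for an arbitrary semicontinuous function. The use of a
characteristic function to produce a complement, and the bounded case of Lemma
\ref{Lem:B}, are taken from the proof of \cite[6.2.1]{BHW}; see also the result
of \cite{Ball18} quoted in \cite[Section 4]{BH24}. Our test for cuts is akin to
Fremlin's notion of a dominable set \cite{Fremlin}, which detects boundedness in
the universal completion rather than in an arbitrary extension.

The statement of \cite[7.3.2]{BHW} is not correct as printed, and ours differs
from it in three ways.
\begin{enumerate}
\item We assume that $G$ has arbitrarily small positive constants. The abstract
of \cite{BHW} assumes divisibility, which is stronger, but the theorem omits the
hypothesis.
\item The boolean frame must be the Madden frame of $G$; equivalently, it must
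be Lindel\"of. No such restriction is needed for $P$-frames.
\item In the clause on mobile downsets, mobility must be required of the
pointwise closure of the downset.
\end{enumerate}
Without any one of these changes the theorem is false (Examples \ref{Ex:three}).
All our references are to the arXiv version of \cite{BHW}; we have not compared
it with the journal version.

Sections \ref{Sec:prelim} and \ref{Sec:Madden} fix notation and state the
standard facts we use, and Section \ref{Sec:profiles} defines pointwise suprema.
The conditional theorem is proved in Section \ref{Sec:cond} and the
unconditional theorem in Section \ref{Sec:uncond}, which ends with the examples.

\section{Preliminaries}\label{Sec:prelim}

We write $\W$ for the category of archimedean $\ell$-groups with designated weak
unit $1$ and unit-preserving $\ell$-homomorphisms. Extensions are taken in $\W$.
The bounded part of $G$ is $G^*\equiv\{g:|g|\le n\text{ for some }n\in\bN\}$,
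where $\bN=\{1,2,\dots\}$, and $\bR^+(G)$ is the set of positive real constants
lying in $G$. Thus $\bigwedge\bR^+(G)=0$ means that $G$ has arbitrarily small
positive constants. Every $\W$-object is a subobject of a conditionally complete
one, its Dedekind completion \cite{Darnel}.

Frames are completely regular, and $a^*$ is the pseudocomplement of $a$. The
$\W$-object of frame maps $\mathcal{O}\bR\to L$ is $\R L$, and its bounded part
is $\R^*L$. The cozero elements of $L$ are the elements
$\coz f\equiv f(\bR\smallsetminus\{0\})$, $f\in\R L$. They join-generate $L$,
are closed under countable joins, and include all complemented elements. In a
Lindel\"of frame, every join which equals a cozero element has a countable
subjoin with the same value. See \cite{BW} and \cite{PP} for these facts. A
frame is \emph{boolean} (a \emph{$P$-frame}) if all its elements (all its cozero
elements) are complemented.

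Parentheses of this kind always indicate a second, countable version of a
statement or proof. Subsets and downsets of $\ell$-groups are assumed nonempty.

\section{The Madden representation in brief}\label{Sec:Madden}

\subsection{Rays in $\R L$}

We use the following elementary rules (\cite[3.1]{BH91}, \cite{BW}), in which
$f,g\in\R L$, $c,r\in\bR$, and $n\in\bN$.
\begin{itemize}
\item[(R1)] $f\le g$ iff $f(r,\infty)\le g(r,\infty)$ for all $r$.
\item[(R2)] $(f\wedge g)(r,\infty)=f(r,\infty)\wedge g(r,\infty)$ and
$(nf)(r,\infty)=f(r/n,\infty)$. The constant $c$ has $c(r,\infty)=\top$ for
$r<c$ and $c(r,\infty)=\bot$ for $r\ge c$.
\item[(R3)] $f(r,\infty)=\coz(f-r)^+$, and $\coz f=\bot$ iff $f=0$. On positive
elements, $\coz$ preserves order and $\coz(f+g)=\coz f\vee\coz g$.
\end{itemize}
We also need the usual description of a real function by its right rays.

\begin{lemma}[{\cite[3.1.2]{BH91}}]\label{Lem:rays}
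A map $u:\bR\to L$ has the form $r\mapsto f(r,\infty)$ for some $f\in\R L$ iff
\begin{enumerate}
\item $u(s)^*\vee u(r)=\top$ whenever $r<s$,
\item $u(r)=\bigvee_{s>r}u(s)$ for all $r$, and
\item $\bigvee_r u(r)=\bigvee_r u(r)^*=\top$.
\end{enumerate}
\end{lemma}

For $a\in L$, the closed quotient $x\mapsto x\vee a$ of $L$ onto
${\uparrow}a$ induces a $\W$-morphism $\theta_a:\R L\to\R({\uparrow}a)$. Since
$a$ is the bottom of ${\uparrow}a$,
\begin{equation}\label{Eq:closed}
\theta_a(f)\le r\iff f(r,\infty)\le a,
\qquad\text{and}\qquad
\theta_a(f)=0\iff\coz f\le a.
\end{equation}

\subsection{The representation}

\begin{theorem}[\cite{MV}, \cite{BH91}]\label{Thm:Madden}
Every $\W$-object $G$ can be identified with a subobject of $\R L$ for a
Lindel\"of frame $L$, its \emph{Madden frame}, so that the following hold.
\begin{enumerate}
\item The elements $\coz g$, $g\in G^+$, join-generate $L$.
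\item Every $\W$-morphism $G\to\R M$ has the form $g\mapsto k\circ g$ for a
frame map $k:L\to M$.
\item If $G=\R M$, then $L$ is the Lindel\"of coreflection of $M$, that is, the
frame of $\sigma$-ideals of cozero elements of $M$, and $g(r,\infty)$ becomes a
principal ideal. In this case $G=\R L$, the frames $L$ and $M$ have isomorphic
lattices of cozero elements, and $L\cong M$ if $M$ is Lindel\"of.
\end{enumerate}
\end{theorem}

Part (3) serves only to restate the conclusion of Theorem \ref{Thm:uncond} and
to discuss an example.

\section{Pointwise suprema and profiles}\label{Sec:profiles}

\subsection{Profiles in $\R L$}

\begin{definition}
A \emph{profile} on $L$ is a map $u:\bR\to L$ such that
$u(r)=\bigvee_{s>r}u(s)$ for all $r$. The profiles of an element $f$ and a
subset $Z$ of $\R L$ are
\[
u_f(r)\equiv f(r,\infty)\qquad\text{and}\qquad
u_Z(r)\equiv\bigvee_{z\in Z}z(r,\infty).
\]
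Following \cite{BHW}, we call $f$ the \emph{pointwise join} of $Z$ if $u_f=u_Z$.
\end{definition}

Profiles are decreasing maps. They are the familiar pointfree form of extended
real valued lower semicontinuous functions (cf.\ \cite{GKP}). By (R1), $f$ is
determined by $u_f$, and $f$ is an upper bound of $Z$ iff $u_Z\le u_f$. In
particular, a pointwise join is a join.

\subsection{Pointwise closure in $\W$}

In an abstract $\W$-object $G$, profiles and pointwise joins are computed in the
Madden frame. The \emph{pointwise closure} of $Z\subseteq G$ is
\[
Z^\bullet\equiv\{f\in G:u_f\le u_Z\}.
\]
It is the least downset which contains $Z$ and is closed under pointwise joins,
because each $f\in Z^\bullet$ is the pointwise join of $\{f\wedge z:z\in Z\}$.

\begin{lemma}\label{Lem:context}
An element $f\in G$ lies in $Z^\bullet$ iff, for every $\W$-morphism
$\theta:G\to H$, every upper bound of $\theta[Z]$ in $H$ lies above $\theta(f)$.
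\end{lemma}

\begin{proof}
Let $f\in Z^\bullet$ and $\theta[Z]\le h$. Represent $H$ in some $\R M$ and write
$\theta(g)=k\circ g$. Then
\[
\theta(f)(r,\infty)\le k(u_Z(r))=\bigvee_{z\in Z}\theta(z)(r,\infty)\le h(r,\infty)
\]
for all $r$, so $\theta(f)\le h$. For the converse, fix $r$ and put
$a\equiv u_Z(r)$. By \eqref{Eq:closed} we have $\theta_a[Z]\le r$. Hence
$\theta_a(f)\le r$, which says that $u_f(r)\le u_Z(r)$.
\end{proof}

Thus $f$ is the pointwise join of $Z$ iff $\theta(f)=\bigvee\theta[Z]$ for every
$\theta$. This recovers \cite[4.2.4]{BHW}, and shows that our results apply to
both of the definitions given there.

\section{Conditional pointwise completeness}\label{Sec:cond}

In this section either $G$ is a $\W$-object with Madden frame $L$, or $L$ is an
arbitrary frame and $G=\R L$. Pointwise joins, including those of subsets of
$G^*$, are computed in $L$. All we use about the pair is the following.
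\begin{itemize}
\item[$(*)$] Every (cozero) element of $L$ is a (countable) join of elements
$\coz g$ with $g\in G^+$.
\end{itemize}

\subsection{Two lemmas}

\begin{lemma}\label{Lem:A}
Suppose that $\bigwedge\bR^+(G)=0$. Let $u$ be a profile (with cozero values)
such that $u(r)=\top$ for $r<0$. Then $u=u_Z$ for some (countable) set $Z$ of
elements of $G^*\cap G^+$.
\end{lemma}

\begin{proof}
Since $\bR^+(G)$ is closed under addition and has arbitrarily small members, it
contains a countable set $Q$ dense in $(0,\infty)$. For each $q\in Q$, use $(*)$
to choose a (countable) set $S_q\subseteq G^+$ with
$u(q)=\bigvee_{g\in S_q}\coz g$, and put
\[
Z\equiv\{ng\wedge q: q\in Q,\ g\in S_q,\ n\in\bN\}.
\]
For $r<0$ we have $u_Z(r)=\top=u(r)$. For $r\ge0$, (R2) gives
\[
\bigvee_n(ng\wedge q)(r,\infty)=q(r,\infty)\wedge\bigvee_n g(r/n,\infty)
=\begin{cases}\coz g&\text{if }r<q,\\ \bot&\text{if }r\ge q,\end{cases}
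\]
and so $u_Z(r)=\bigvee_{r<q\in Q}u(q)=u(r)$.
\end{proof}

\begin{lemma}\label{Lem:B}
If $L$ is boolean (a $P$-frame), then every (countable) $Z\subseteq\R L$ with
$\bigwedge_n u_Z(n)=\bot$ has a pointwise join in $\R L$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lem:rays} to $u\equiv u_Z$. Each $u(r)$ is complemented
(being a countable join of cozero elements), which gives (1). Condition (2)
holds for any profile, and $\bigvee_r u(r)=\top$ because $Z$ is nonempty.
Finally, $c\equiv\bigvee_n u(n)^*$ is complemented (for the same reason), and
\[
c^*=\bigwedge_n u(n)^{**}=\bigwedge_n u(n)=\bot.
\]
Therefore $c=\top$.
\end{proof}

\subsection{Boolean frames and $P$-frames}

We call $G$, or $G^*$, \emph{conditionally pointwise complete
($\sigma$-complete)} if it contains a pointwise join for each of its (countable)
subsets which is bounded above in it.

\begin{theorem}[{\cite[6.2.1]{BHW}}]\label{Thm:cond}
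The first two of the following conditions hold iff the last two do.
\begin{enumerate}
\item $\bigwedge\bR^+(G)=0$.
\item $G^*$ is conditionally pointwise complete ($\sigma$-complete).
\item $L$ is boolean (a $P$-frame).
\item $G^*=\R^*L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and (2), and let $u$ be a profile as in Lemma \ref{Lem:A} with
$u(m)=\bot$ for some $m\in\bN$. The set $Z$ provided by the lemma is bounded by
$m$, so $u=u_f$ for some $f\in G^*$. Taking $u=u_h$ for $0\le h\in\R^*L$, we get
$h=f\in G^*$, which proves (4). Now let $a$ be any (cozero) element of $L$, and
take
\[
u(r)\equiv\begin{cases}\top&\text{if }r<0,\\ a&\text{if }0\le r<1,\\
\bot&\text{if }r\ge1.\end{cases}
\]
Then $a^*\vee a=u_f(1/2)^*\vee u_f(0)=\top$ by Lemma \ref{Lem:rays}(1), which
proves (3).

Assume (3) and (4). Then (1) is clear. If a (countable) set $Z\subseteq G^*$ is
bounded above by $m\in\bN$, then $u_Z(m)=\bot$, so $Z$ has a pointwise join
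$f\in\R L$ by Lemma \ref{Lem:B}. As $z\le f\le m$ for $z\in Z$, we have
$f\in\R^*L=G^*$.
\end{proof}

\begin{corollary}\label{Cor:NS}
For any frame $L$, with pointwise joins computed in $L$, the group $\R L$ is
conditionally pointwise complete ($\sigma$-complete) iff $L$ is boolean (a
$P$-frame).
\end{corollary}

\begin{proof}
Necessity follows from the theorem with $G=\R L$. For sufficiency, let
$Z\le h\in\R L$. Then $\bigwedge_n u_Z(n)$ is disjoint from every
$h(-\infty,n)$, and these join to $\top$. So it is $\bot$, and Lemma \ref{Lem:B}
applies.
\end{proof}

\section{Unconditional pointwise completeness}\label{Sec:uncond}

From now on $G$ is a $\W$-object and $L$ is its Madden frame.

\subsection{Cuts}

\begin{definition}
A subset $Z\subseteq G$ is a \emph{cut} if it has a supremum in some extension
of $G$. A downset $D\subseteq G$ is \emph{mobile} if no $g>0$ in $G$ satisfies
$D+g\subseteq D$.
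\end{definition}

By passing to the Dedekind completion of the extension, we see that $Z$ is a cut
as soon as it is bounded above in some extension. In \cite{BHW} cuts are
required to be downsets. This makes no difference, since $Z$ and the downset it
generates have the same profile and the same upper bounds in every extension.

\begin{proposition}\label{Prop:cuts}
For $Z\subseteq G$, the following are equivalent.
\begin{enumerate}
\item $Z$ is a cut.
\item $Z^\bullet$ is mobile.
\item $\bigwedge_n u_Z(n)=\bot$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), say $Z\le h$ in an extension $H$. Then $Z^\bullet\le h$ by Lemma
\ref{Lem:context}. If $g\ge0$ and $Z^\bullet+g\subseteq Z^\bullet$, then for
$z\in Z$ we get $z+ng\le h$ for all $n$. Since $H$ is archimedean, $g=0$. Thus
(2) holds.

If (3) fails, there is $g>0$ in $G$ with $\coz g\le u_Z(r)$ for all $r$. For
$f\in Z^\bullet$, the inequality $(f+g-r)^+\le(f-r)^++g$ and (R3) give
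\[
u_{f+g}(r)\le u_f(r)\vee\coz g\le u_Z(r).
\]
So $Z^\bullet+g\subseteq Z^\bullet$, and (2) fails.

Assume (3), and put $a_n\equiv u_Z(n)$. By \eqref{Eq:closed}, the morphism
$(\theta_{a_n})_n:G\to\prod_n\R({\uparrow}a_n)$ is injective, and it carries $Z$
below the element $(1,2,3,\dots)$. Thus (1) holds.
\end{proof}

\subsection{Pointwise completeness}

We call $G$ \emph{pointwise complete ($\sigma$-complete)} if each of its
(countable) cuts has a pointwise join in $G$.

\begin{theorem}[{cf.\ \cite[7.3.2]{BHW}}]\label{Thm:uncond}
If $\bigwedge\bR^+(G)=0$, in particular if $G$ is divisible, then the following
are equivalent.
\begin{enumerate}
\item $G$ is pointwise complete ($\sigma$-complete).
\item Each (countably generated) downset of $G$ with mobile pointwise closure
has a pointwise join in $G$.
\item $L$ is boolean (a $P$-frame) and $G=\R L$.
\item $G\cong\R M$ for some Lindel\"of boolean frame (some $P$-frame) $M$.
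\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{Prop:cuts} shows that (1) and (2) are equivalent, and together
with Lemma \ref{Lem:B} it shows that (3) implies (1).

Assume (1). Bounded subsets of $G^*$ are cuts, so $L$ is boolean (a $P$-frame)
by Theorem \ref{Thm:cond}. If $0\le h\in\R L$, then Lemma \ref{Lem:A} gives a
countable $Z\subseteq G$ with $u_Z=u_h$. This $Z$ is bounded by $h$ in the
extension $\R L$, so it is a cut, and its pointwise join $h$ lies in $G$. Hence
$G=\R L$, and (3) holds.

Finally, (3) implies (4) with $M=L$. The converse is Theorem
\ref{Thm:Madden}(3), since being a $P$-frame depends only on the lattice of
cozero elements.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The equivalence of (1) and (2) does not use the hypothesis on constants,
and each of (3) and (4) implies that hypothesis.
\item The corresponding clause of \cite[7.3.2]{BHW} asks that \emph{every}
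(countably generated) mobile downset have a pointwise join. That clause does
imply (1), because a downset which is a cut is mobile by the archimedean
argument in Proposition \ref{Prop:cuts}. It is the converse which fails.
\item Condition (2) holds in $\R M$ for every boolean frame $M$, Lindel\"of or
not, provided that closures and joins are both computed in $M$. This follows
from Lemma \ref{Lem:B}, since the implication from (2) to (3) in Proposition
\ref{Prop:cuts} uses only $(*)$.
\end{enumerate}
\end{remarks}

\subsection{Why the corrections are needed}

\begin{examples}\label{Ex:three}
\begin{enumerate}
\item In $G=\mathbb{Z}$ every cut and every mobile downset has a largest
element, which is its pointwise join. But $\mathbb{Z}$ is not divisible, so it
is not of the form $\R M$. Hence a hypothesis on constants is needed.

\item Let $X$ be uncountable and $G=\bR^X$, so that $G=\R M$ for the boolean
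frame $M$ of subsets of $X$. The characteristic functions of the singletons have
join $1$, and so form a cut. Identifying functions which agree off a countable
set gives a $\W$-morphism which sends each of them to $0$ but does not send $1$
to $0$. So this cut has no pointwise join, and the word ``Lindel\"of'' cannot be
dropped.

\item Let $G=\bR^2$, which satisfies condition (3) of Theorem \ref{Thm:uncond}.
The elements $(n,0)$ and $(0,n)$ generate the downset
$D=\{(x,y):x\le0\text{ or }y\le0\}$. It is mobile, since for $g>0$ one of
$(1,0)+g$ and $(0,1)+g$ lies outside $D$. But $D$ has no upper bound. Hence
mobility of the downset itself is not enough.
\end{enumerate}
\end{examples}

One might hope to repair (3) by admitting only directed downsets, and (2) by
computing pointwise joins in $M$ instead of the Madden frame. Neither works.

\begin{example}
Let $A$ be an infinite discrete space, $M$ the boolean frame of regular open
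subsets of $A^{\bN}$, and $G=\R M$. A \emph{cylinder of length $n$} is the set
of sequences with prescribed first $n$ terms. Let $Z$ consist of the finite
joins of the functions $n\chi_C$, where $n\in\bN$ and $C$ is a cylinder of
length $n$. The cylinders of each length join to $\top$, so $Z$ has no upper
bound in $G$. Observe that a cylinder of length $m$ does not lie below the join
of fewer than $|A|$ longer cylinders, since one of its subcylinders of length
$m+1$ misses them all.

If $A$ is countable, then $M$ is Lindel\"of and $Z$ generates a countably
generated directed downset $D$. Suppose that $D+g\subseteq D$ with $g>0$. Choose
$\varepsilon>0$, a cylinder $C\le g(\varepsilon,\infty)$, of length $m$ say, and
an integer $j>m/\varepsilon$. Since $0\in D$, we have $jg\le z$ for some
$z\in Z$. Then $C\le z(m,\infty)$, a finite join of longer cylinders, which is
impossible. So $D$ is mobile, although it has no join.

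If $A$ is uncountable, then in the Madden frame $u_Z(m)$ is the $\sigma$-ideal
of $M$ generated by the cylinders of length greater than $m$. It contains no
cylinder of length $m$. As every nonzero element of $M$ contains a cylinder,
$\bigwedge_m u_Z(m)=\bot$. So $Z$ is a cut by Proposition \ref{Prop:cuts},
although it has no join in $G$ of any kind.
\end{example}

\end{document}
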